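# The second term in the Tammes problem for almost equal circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest diameter of $N$ equal non-overlapping circles on the unit sphere is asymptotic to $\bar d_N=(8\pi/\sqrt3N)^{1/2}$. We prove a two-term formula $\bar d_N-c_*N^{-5/6}$, with a sharp constant $c_*>0$, for circles that may be unequal by amounts that are $o(N^{-5/6})$ on average. We also prove two-term formulas for the mean of the $\alpha N$ smallest distances, and for a penalized packing problem on every closed surface. For exactly equal circles we determine the order of the second term, but we do not prove that its coefficient converges. The proof rescales a nearly optimal configuration, together with its grain boundaries, to all larger sizes.

## 1. Introduction

### 1.1. The Tammes problem

For a finite set $X\subset\mathbb S^2$, let $\psi(X)$ be the least angular distance between two of its points. The problem of Tammes [Tam] is to find
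$$d_N=\max_{|X|=N}\psi(X).$$
The cases $N\le12$ were settled by L. Fejes Tóth [FT1], Schütte and van der Waerden [SW] and Danzer [Dan], and $N=24$ by Robinson [Rob]. Musin and Tarasov [MT1, MT2] settled $N=13,14$ by a computer enumeration of irreducible contact graphs. Each case needs its own analysis, so a general answer has to be sought asymptotically.

### 1.2. The Tammes problem for large $N$

Put
$$A=\frac{\sqrt3}{2},\qquad \bar d_N=\Big(\frac{4\pi}{AN}\Big)^{1/2}.$$
The Fejes Tóth bound gives $d_N\le\bar d_N+O(N^{-3/2})$. Habicht and van der Waerden [HW] covered the sphere with patches of the triangular lattice and obtained $d_N\ge \bar d_N-O(N^{-2/3})$. See also [W, HZ], and [St] for a recent account. A better choice of the patch size reduces the error to $O(N^{-5/6})$; we include this construction and claim no novelty for it.

The difference $\bar d_N-d_N$ is the price of curvature. We know of no published result that gives it a coefficient, even for a relaxed problem.

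### 1.3. Almost equal circles

We study two relaxations.

For a packing of $N$ circles with angular diameters $\delta_i\le d$, call $\frac1N\sum(d-\delta_i)$ its *mean shortfall*. Let $s_N(d)$ be the infimum of the mean shortfall. Then $s_N(d)=0$ exactly when $d\le d_N$.

Next, let $\psi_k(X)$ be the mean of the $k$ smallest distances in an $N$-tuple $X$, and put $d_{N,k}=\max\psi_k(X)$. Then $d_{N,1}=d_N$.

We obtain two-term formulas for both problems. Our construction produces overlaps that are small on average. We do not know how to remove them exactly, so the convergence of $N^{5/6}(\bar d_N-d_N)$ itself remains open.

### 1.4. Related methods

Polycrystalline limits of flat particle systems with rigid grains were derived in [DNP, FKS, KZ]. Here the strain inside the grains and the grain boundaries contribute at the same order.

Our rigidity estimate is related to those in [CCF, LL]. Its proof uses the physicists' description of a crystal by density waves, and the stability of additive functions [Hy, BLR]. Section 4 uses the blow-up method [FM] and a slicing argument modelled on the theory of functions of bounded deformation [ACD].

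## 2. Main theorem

**Theorem 1.** *There is a constant $c_*\in(0,\infty)$ with the following property. Let $d=\bar d_N-cN^{-5/6}$ with $c$ fixed.*

1. *If $c\ge c_*$, then $s_N(d)=o(N^{-5/6})$.*
2. *If $c<c_*$, then $\liminf N^{5/6}s_N(d)>0$.*

*Moreover,*
$$c_*\le\liminf N^{5/6}(\bar d_N-d_N)\le\limsup N^{5/6}(\bar d_N-d_N)<\infty .$$

**Theorem 2.** *There is $\alpha_0>0$ such that, whenever $k/N\to\alpha\in(0,\alpha_0]$,*
$$d_{N,k}=\bar d_N-c(\alpha)N^{-5/6}+o(N^{-5/6}).$$
*The constant $c(\alpha)$ is positive and increases to $c_*$ as $\alpha\downarrow0$.*

Both follow from a theorem on surfaces. For a finite subset $X$ of a region $W$ in a Riemannian surface, define the *overlap* and the *cost* by
$$P(X)=\sum_{\{x,y\}\subset X}(1-\operatorname{dist}(x,y))_+,\qquad F_\lambda(X,W)=|W|-A|X|+\lambda P(X).$$
Let $F_\lambda(W)=\min_X F_\lambda(X,W)$. Write $S/d$ for the surface $S$ with all distances divided by $d$.

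**Theorem 3.** *There are $\lambda_0$ and $C$ with the following property. For each $\lambda\ge\lambda_0$ there are $\kappa_\pm(\lambda)\in[1/C,C]$ such that every closed smooth surface $S$, with Gauss curvature $K$, satisfies*
$$\lim_{d\to0}d^{4/3}F_\lambda(S/d)=\kappa_+(\lambda)\int_SK_+^{1/3}+\kappa_-(\lambda)\int_SK_-^{1/3}.$$

By Hölder's inequality and Gauss–Bonnet, among convex surfaces of a given area this limit is largest for the round sphere, and only for it.

### 2.1. Basic definitions

**Lattices.** A *lattice* is a congruent copy of the triangular lattice $\Lambda$ with minimal distance $1$.

**Model squares.** Let $\Omega=[-\frac12,\frac12]^2$ and $a(x)=|b|+b|x|^2/4$ for $b\in\mathbb R$, so that $a\ge0$ near $\Omega$. The *model square* $W_L(b)$ is $L\Omega$ with the metric $e^{-2a(z/L)/L}|dz|^2$. Its curvature is $(b+o(1))L^{-3}$. Put
$$g_L(b)=F_\lambda(W_L(b))/L .$$

**Constants.** We write $f\lesssim g$ for $f\le Cg$. Constants are absolute in Section 3 and may depend on $\lambda$ in Sections 4 and 5. Other dependence is shown by a subscript. We fix a smooth radial probability density $\rho$ supported in the unit disc, and put $\rho_s=s^{-2}\rho(\cdot/s)$.

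### 2.2. Main lemmas

**Lemma 1.** *Let $S$ be closed, of constant curvature $\pm1$, and let $d$ be small. Then $F_{\lambda_0}(S/d)\gtrsim|S|d^{-4/3}$. Also, $S/d$ contains a set with $P=0$ and cost $\lesssim|S|d^{-4/3}$.*

**Lemma 2.** *For $\lambda\ge\lambda_0$ there is $C$, independent of $b$, such that*
$$\limsup_{L\to\infty}g_L(b)\le\liminf_{L\to\infty}g_L(b)+C.$$

The theorems are deduced from these lemmas in Section 5.

## 3. Proof of Lemma 1

### 3.1. Local properties

Call $X\subset\mathbb R^2$ *admissible* if its points are at least $1-\eta_0$ apart and every point of the plane is within distance $2$ of $X$. If $\lambda\eta_0>2A$, minimizers of the cost have both properties, with room to spare. Otherwise we could delete a point of a close pair, or fill a hole.

Let $V_x$ be the Voronoi cell of $x$, and put
$$e_0(x)=|V_x|-A+\frac\lambda2\sum_{y\ne x}(1-|x-y|)_+ .$$
Let $D_z(X,Y)$ be the least $D$ such that every point of either set in $B(z,10)$ is within $D$ of the other set, truncated at $1$. Put $\delta(z)=\min_\Gamma D_z(X,\Gamma)$, the minimum being over lattices. Let $\mu$ be the measure with mass $\delta(q)$ at each $q\in\mathbb Z^2$. By comparing overlapping discs, the radius $10$ can be replaced by any fixed radius in the estimates below.

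**Proposition 3.1.** *There are $\eta_0,\lambda_0$ such that the following hold for $\lambda\ge\lambda_0$ and admissible $X$.*

1. *We have $0\le e_0(x)\lesssim\lambda\delta(x)$ and $\delta(z)\lesssim\sum_{x\in B(z,C)}e_0(x)$.*
2. *If $\delta(x)$ is small and the six neighbours of $x$ are at distances $1+\varepsilon_j$, then $\sum|\varepsilon_j|\lesssim e_0(x)$ and*
$$|V_x|-A\ge\frac1{2\sqrt3}\sum\varepsilon_j-C\delta(x)\sum|\varepsilon_j| .$$

*Proof.* In a packing of unit-diameter circles every Voronoi cell has area at least $A$, with equality only for the circumscribed regular hexagon [FT2]. Fix a small $\eta_1$. By compactness, if $\eta_0$ is small, each $x$ either has $|V_x|\ge A+c$ or is *regular*. This means that $V_x$ is determined by six neighbours lying within $\eta_1$ of the vertices of a regular unit hexagon.

At a regular point, $|V_x|\ge A$ when all $\varepsilon_j$ vanish. The derivative of $|V_x|$ in $\varepsilon_j$ is half the length of the $j$-th side, that is, $1/(2\sqrt3)+O(\min(\eta_1,\delta(x)))$. For large $\lambda_0$ this gives (2) and $e_0\ge0$. The upper bound for $e_0$ follows from its Lipschitz dependence on the points.

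If $\sum_{B(z,C)}e_0$ is small, all points near $z$ are regular. They form a triangulation of degree six with edge lengths $1+O(\sum e_0)$. Adding its triangles one at a time shows that it is within $O(\sum e_0)$ of a lattice. ∎

On $S/d$, normal coordinates distort bounded discs by a factor $1+O(d^2)$. So the proposition holds there too, with additive errors $O(d^2)$.

### 3.2. Rigidity

For lattices $\Gamma,\Gamma'$ and $s\ge1$, put
$$[\Gamma,\Gamma']_{y,s}=\min\Big(1,\ \min_{g\Gamma=\Gamma'}\big(|g(y)-y|+s\,|\text{angle of }g|\big)\Big),$$
where $g$ runs over direct isometries. This is a metric. The *wave* of $\Gamma$ is
$$\Psi_\Gamma(z)=\sum_\xi e^{i\xi\cdot(z-p)},\qquad p\in\Gamma,$$
summed over the six shortest reciprocal vectors. They have length $\nu=4\pi/\sqrt3$, so $(\Delta+\nu^2)\Psi_\Gamma=0$ for every position of $\Gamma$. We have
$$\operatorname*{mean}_{B(y,s)}|\Psi_\Gamma-\Psi_{\Gamma'}|\asymp[\Gamma,\Gamma']_{y,s}.\tag{3.1}$$
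For $s=1$ this holds because $\Gamma\mapsto\Psi_\Gamma$ is an injective immersion of a compact manifold. For general $s$, average the case $s=1$ over the disc, using that $z\mapsto g(z)-z$ is a similarity with ratio comparable to the angle of $g$.

For $q\in\mathbb Z^2$, choose $\Gamma_q$ attaining $\delta(q)$. Take a smooth periodic partition of unity $\chi_q$, supported in $B(q,1)$, and put $\Psi=\sum\chi_q\Psi_{\Gamma_q}$. Neighbouring $\Gamma_q$ are close to the same set $X$. Hence $|\Psi|\le6$,
$$|(\Delta+\nu^2)\Psi(z)|\lesssim\mu(B(z,1)),\tag{3.2}$$
and for every lattice $\Gamma$,
$$D_z(X,\Gamma)\lesssim\int_{B(z,1)}|\Psi-\Psi_\Gamma|+\mu(B(z,C)).\tag{3.3}$$

Define
$$h(z,r)=\min_\Gamma\operatorname*{mean}_{B(z,r)}|\Psi-\Psi_\Gamma|,$$
and call a minimizing $\Gamma$ *best* for $B(z,r)$. By (3.1), best lattices of substantially overlapping discs of comparable size differ by at most a constant times the two values of $h$. We call repeated use of this fact *chaining*.

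For $s=r/M^2$, let $\tau_M(z,r)$ be the supremum of
$$\Big|\int\big(\rho_s(w-y)-\rho_s(w-y')\big)\Psi(w)e^{-i\xi\cdot w}\,dw\Big|$$
over $|\xi|=\nu$ and $y,y'\in B(z,20r)$ with $y-y'$ parallel to $\xi$.

**Proposition 3.2.** *Let $X$ be admissible.*

1. *For $r\ge1$, we have $h(z,r)\lesssim\mu(B(z,60r))/r$.*
2. *For $M\ge2$ and $r\ge r_0(M)$,*
$$h(z,r)\lesssim\frac{\mu(B(z,60r))}{Mr}+\tau_M(z,r)+\frac{M^2}r .$$

*Proof.* Let $r\ge r_0(M)$ and $s=r/M^2$. Put
$$\bar h=\operatorname*{mean}_{B(z,30r)}\big(h(\cdot,r/M)+M\,h(\cdot,s)\big).$$

*Step 1: amplitudes.* Choose $y_0\in B(z,r)$ with $h(y_0,r/M)\lesssim\bar h$. Let $\Gamma_0$ be the corresponding best lattice, with wave
$$\Psi_0=2\operatorname{Re}\sum_{j=1}^3c_je^{i\xi_j\cdot w},\qquad \textstyle\sum\xi_j=0,\quad c_1c_2c_3=1.$$
Chaining gives the crude bound
$$\operatorname*{mean}_{B(y,s)}|\Psi-\Psi_0|\le C_M\bar h\qquad(y\in B(z,25r)).\tag{3.4}$$
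Define
$$\mathcal A_j(y)=c_j+\int\rho_s(w-y)(\Psi-\Psi_0)(w)e^{-i\xi_j\cdot w}\,dw .$$
Let $\tau$ be the largest value of $|\mathcal A_j(y)-\mathcal A_j(y')|$ for $y,y'\in B(z,20r)$ with $y-y'\parallel\xi_j$. Clearly $\tau\le\tau_M+C/s$.

For such $y,y'$ we can write $\rho_s(\cdot-y)-\rho_s(\cdot-y')=\xi_j\cdot\nabla\chi$, where $\chi$ is supported within distance $s$ of $[y,y']$, and $|\chi|\lesssim s^{-1}$, $|\Delta\chi|\lesssim s^{-3}$. Also
$$(\Delta+\nu^2)(\chi e^{-i\xi\cdot w})=(\Delta\chi-2i\xi\cdot\nabla\chi)e^{-i\xi\cdot w}\qquad(|\xi|=\nu).\tag{3.5}$$
Integrate this against $\Psi-\Psi_0$, and use (3.2) and (3.4). For $r_0(M)$ large we get
$$\tau\lesssim M^2\mu(B(z,60r))/r+\bar h.\tag{3.6}$$
We shall prove that $h(z,r)\lesssim\sigma:=\bar h+\tau$. We may assume that $\sigma$ is small.

*Step 2: the amplitudes are almost unimodular.* Let $\Gamma_y$ be best for $B(y,s)$. Write its waves as $c_j^ye^{i\xi^y_j\cdot w}$, where $\xi_j^y$ is $\xi_j$ rotated by a common angle of at most $\pi/6$. Put
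$$\mathcal B_j(y)=c_j^ye^{i(\xi_j^y-\xi_j)\cdot y},\qquad G(y)=\hat\rho(s|\xi_1^y-\xi_1|).$$
Then $\mathcal B_1\mathcal B_2\mathcal B_3=1$, and
$$\mathcal A_j(y)=G(y)\mathcal B_j(y)+O(h(y,s)+\bar h).\tag{3.7}$$
Indeed, the other five waves of $\Gamma_y$ and of $\Gamma_0$ have frequencies far from $\xi_j$. Their contributions differ by $O([\Gamma_y,\Gamma_0]_{y,s}/s)$, which is $O(\bar h)$ by (3.4).

Use the coordinates $p_j=\xi_j^\perp\cdot(y-z)/(\nu r)$, so that $\sum p_j=0$. Let $\mathcal R=\{|p_1|,|p_2|\le10\}$. By Fubini there is $y_1\in B(y_0,r/2M)$ with two properties:

- $\mathcal A_1(y_1)=c_1+O(\bar h)$;
- $h(\cdot,s)$ has mean $\lesssim\bar h$ on the chord of $\mathcal R$ through $y_1$ parallel to $\xi_1$.

The factor $M$ in $\bar h$ pays for the second property.

Each $y\in\mathcal R$ is joined in direction $\xi_2$ to a point $y'$ of this chord. Follow $\mathcal A_1$ from $y_1$ to $y'$, and then $\mathcal A_2$ from $y'$ to $y$. By (3.7),
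$$1-|G(y)|\lesssim\sigma+h(y',s)+h(y,s).$$
Since $\inf\hat\rho>-1$, it follows that $G=1+O(\sigma)$ in the mean on $\mathcal R$. Now $\mathcal A_j$ depends only on $p_j$, up to $\tau$. So there are unimodular functions $f_j$ such that, in the mean on $\mathcal R$,
$$f_j(p_j)=\mathcal A_j+O(\sigma)=\mathcal B_j+O(\sigma),\qquad f_1(p_1)f_2(p_2)f_3(-p_1-p_2)=1+O(\sigma).$$

*Step 3: the phases are almost affine.* Compare the last relation at $(p_1+u,p_2)$ and at $(p_1,p_2+u)$. For every $|u|\le3$ we obtain
$$\operatorname*{mean}_{|p|\le7}\big|f_j(p+u)-e^{i\phi(u)}f_j(p)\big|\lesssim\sigma\qquad(j=1,2).$$
Here $\phi$ can be taken to be the continuous argument of the mean of $f_1(p+u)\overline{f_1(p)}$, with $\phi(0)=0$. By continuity, $\phi(u+u')=\phi(u)+\phi(u')+O(\sigma)$ whenever all three terms are defined.

Put $\omega=\phi(3)/3$. Then $\phi(u)=\omega u+O(\sigma)$. To see this, take a point of $[0,3]$ where $|\phi(u)-\omega u|$ is largest, and double whichever of $u$ and $3-u$ is smaller.

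Hence $f_j(p_j)=b_je^{i\omega p_j}+O(\sigma)$ in the mean on $B(z,r)$, with $|b_j|=1$ and $b_1b_2b_3=1$.

The function $\mathcal A_1$ is $O(1/s)$-Lipschitz, so $|\omega|\lesssim M^2$. By (3.4), also $\min(1,|\omega|)\le C_M\sigma$. Thus $\omega^2/r\lesssim\sigma$. Consequently the functions $b_je^{i\omega p_j+i\xi_j\cdot y}$ agree on $B(z,r)$, up to $O(\sigma)$, with the waves of a lattice $\Gamma$ rotated from $\Gamma_0$ by $\omega/(\nu r)$. Therefore $\Psi_{\Gamma_y}(y)=\Psi_\Gamma(y)+O(\sigma)$ in the mean.

Finally, for $w\in B(y,s/2)$, (3.1) gives
$$|\Psi(y)-\Psi_{\Gamma_y}(y)|\le|\Psi(y)-\Psi_{\Gamma_w}(y)|+C\big(h(y,s)+h(w,s)\big).$$
Averaging over $w$ and $y$ proves $h(z,r)\lesssim\sigma$.

*Step 4: induction.* Let $E(r)$ be the best constant in (1) at radius $r$. It is bounded for $r\le r_0(M)$ by chaining. Fubini gives
$$\bar h\lesssim\max\big(E(r/M),E(r/M^2)\big)\,\frac{\mu(B(z,60r))}{Mr}.$$
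With (3.6), this yields $E(r)\le(C/M)\max(E(r/M),E(r/M^2))+CM^2$. Taking $M=2C$ proves (1). Then (2) follows from $\tau\le\tau_M+C/s$. ∎

### 3.3. The strain in a disc with few defects

Fix a large constant $C_0$ and put $C_1=10C_0$. Let $\ell$ be large, and suppose that
$$t=\mu(B(z_0,C_1\ell))/\ell$$
is small. Let $\Gamma$ be best for $B(z_0,10\ell)$. For $z\in B(z_0,5\ell)$ and dyadic $s\in[1,\ell]$, put
$$t_s(z)=\mu(B(z,C_0s))/s,\qquad I(z)=t+\sum_st_s(z).$$
Chaining through the scales, with Proposition 3.2 and (3.3), gives $D_z(X,\Gamma)\lesssim I(z)$.

We have $I(z)\lesssim t+\int_{B(z_0,C_1\ell)}|z-w|^{-1}d\mu(w)$. So every $E\subset B(z_0,5\ell)$ satisfies
$$\int_EI\lesssim t\ell\,|E|^{1/2}.\tag{3.8}$$
In particular, for a small fixed $c$, the set $E_0=\{I>c\}$ has area $\lesssim t^2\ell^2$.

For $z\notin E_0$, let $\varphi$ map the Delaunay triangle containing $z$ affinely onto the nearby triangle of $\Gamma$. Put $u(z)=z-\varphi(z)$, and put $u=0$ on $E_0$. Then $|u|\lesssim I$. The *smoothed displacement* $U=\rho_\ell*u$ satisfies $|U|+\ell|\nabla U|\lesssim t$ on $B(z_0,3\ell)$.

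**Proposition 3.3.** *For each of the three unit edge directions $v$ of $\Gamma$, there is a union $\mathcal U_v$ of chords parallel to $v$ with the following properties.*

1. *It covers $B(z_0,4\ell)$, except for area $\lesssim t^{2/3}\ell^2$.*
2. *On $\mathcal U_v$ we have $t_1\le t^{1/3}$. The Delaunay triangle containing $z\in\mathcal U_v$ has a side nearly parallel to $v$; denote its length by $1+\varepsilon_v(z)$.*
3. *For $y\in B(z_0,3\ell)$,*
$$v\cdot\partial_vU(y)=\int_{\mathcal U_v}\rho_\ell(y-z)\,\varepsilon_v(z)\,dz+O(t^{4/3}/\ell).$$

*Proof.* Consider the chords of $B(z_0,5\ell)$ parallel to $v$ that meet $B(z_0,4\ell)$. First discard those containing a point with $t_s>t^{1/3}$ for some $s$. By Vitali's covering lemma, their total width is $\lesssim t^{2/3}\ell$.

On the remaining chords, chaining shows that the triangles are nearly equilateral. Their sides deviate from the directions of $\Gamma$ by an angle $\theta\lesssim t/\ell+\sum_s t_s/s$. By Cauchy–Schwarz,
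$$t_1^2+\theta^2\lesssim t^{1/3}\sum_st_ss^{-3/2}+t^2/\ell^2 .$$
Since $\int t_s\lesssim st\ell$, the integral of $t_1^2+\theta^2$ over these chords is $\lesssim t^{4/3}\ell$.

Discard also the chords contained in $E_0$, and those along which $\int(t_1+\theta^2)>t^{1/3}$. Their total width is again $\lesssim t^{2/3}\ell$. Let $\mathcal U_v$ be the union of the rest.

On a chord of $\mathcal U_v$, map each triangle affinely onto a triangle of $\Gamma$ with nearly the same orientation. This defines $\varphi$ up to translations of $\Gamma$. So $f=v\cdot(z-\varphi(z))$ is a well-defined continuous function modulo $\frac12$, and
$$\partial_vf=\varepsilon_v+O(t_1^2+\theta^2).$$
Its total variation is small, and the chord leaves $E_0$. Hence $f$ has a small real lift, which equals $v\cdot u$ off $E_0$.

Now $v\cdot\partial_vU(y)=\int\partial_v\rho_\ell(y-z)\,v\cdot u(z)\,dz$. By (3.8), the discarded chords contribute $O(t^{4/3}/\ell)$. On the others, replacing $v\cdot u$ by $f$ costs $O(t^2/\ell)$. Integration by parts gives (3). ∎

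### 3.4. Completion of the proof

**Cutting a surface.** Fix $M$ and put $L=(M/d^2)^{1/3}$. Let $W\subset S/d$ have diameter $\lesssim L$, with boundary covered by $O(L)$ unit discs. For large $L$:

- **(i)** $F_\lambda(W)\ge-CL$. This follows from Proposition 3.1 at the interior points of a minimizer.
- **(ii)** $W$ contains a set with $P=0$, at distance at least $1$ from $\partial W$, of cost at most $CL+C_{M,S}|W|/L$. Take a lattice dilated by $1+C_{M,S}/L$ in normal coordinates.

Cut $S$ into finitely many polygons with nearly isometric charts, and draw a grid of mesh $L$ in each. Applying (ii) with $M=1$ to every piece proves the second assertion of Lemma 1.

**The lower bound.** Fix a small $b_0>0$ and put $L=(b_0/d^2)^{1/3}$. Suppose that a minimizer has cost at most $b_0^{4/3}|S/d|/L$. By averaging, in some disc of radius $L$ the local energies, each increased by $Cd^2$, have sum $\lesssim b_0^{4/3}L$.

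Use conformal coordinates centred in this disc. The metric is $e^{-2a_0(z/L)/L}|dz|^2$, up to a factor $1+O(L^{-2})$, where $a_0(x)=\pm b_0|x|^2/4$. Extend the configuration admissibly outside the disc.

Put $\ell=L/(2C_1)$. Proposition 3.1 gives $t\lesssim b_0$. It also shows that $\varepsilon_v$ differs from $a_0(z/L)/L$ on $\mathcal U_v$ by $O(b_0^{4/3}L)$ in $L^1$. Three directions determine a symmetric matrix, so Proposition 3.3 gives
$$\operatorname{sym}\nabla U=\frac{a_0(z/L)+\text{const}}L\,\mathrm{Id}+O(b_0^{4/3}/L)\qquad\text{on }B(0,\ell).$$
Every symmetric gradient $(\epsilon_{ij})$ satisfies $\partial_{22}\epsilon_{11}+\partial_{11}\epsilon_{22}-2\partial_{12}\epsilon_{12}=0$. Test this identity against a bump function at scale $\ell$. Since $\Delta a_0=\pm b_0$, we obtain $b_0\lesssim b_0^{4/3}$, which is false for small $b_0$. ∎

## 4. Proof of Lemma 2

Fix $b$ and $\lambda$. For planar configurations carrying the metric of $W_L(b)$, define $e(x)$ like $e_0(x)$, with the Euclidean Voronoi cell but with the Riemannian distances. Since $a\ge0$, we have $e\ge e_0$. If $X$ has bounded local density and bounded Voronoi cells, then
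$$F_\lambda(X\cap L\Omega,W_L(b))=\sum_{x\in X\cap L\Omega}e(x)-2L\int_\Omega a+O(L).\tag{4.1}$$
For large $L$, the last constant does not depend on $b$.

Choose $L=L_n\to\infty$ along which $g_L(b)$ tends to its lower limit. Let $X_n$ be minimizers, extended admissibly to the plane. Limits in $n$ are taken along a fixed free ultrafilter, and "large $n$" refers to a set in this ultrafilter.

Let $m$ be the weak limit on $\Omega$ of the measures with mass $e(x)/L$ at $x/L$. Comparison with a lattice gives $m(\Omega)\le C_b$. By (4.1), it suffices to construct, for each $\gamma>0$ and **all** large $L'$, a configuration whose energy $\sum e$ in $L'\Omega$ is at most
$$L'\big(m(\Omega)+C+C_b\gamma^{1/3}\big).\tag{4.2}$$

### 4.1. Rescaling a lattice

Let $\mathcal G$ be the group of angles $\theta^\circ$ with $e^{i\theta^\circ}\in\mathbb Q(\sqrt{-3})$. Call two sequences of angles equivalent if their difference is $\theta^\circ+O(1/L_n)$ for some $\theta^\circ\in\mathcal G$. Fix a representative $\theta_n^*$ of each class.

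For a sequence of lattices $\Gamma=(\Gamma_n)$, write its angles as $\theta_n^*+\theta^\circ+\vartheta_n$, with $\vartheta_n=O(1/L_n)$. Let $\Gamma^0$ be the lattice through the origin with angle $\theta_n^*+\theta^\circ$. Then
$$\Gamma=R_\vartheta\Gamma^0+w,\qquad|w|\le1,$$
where $R_\vartheta$ is the rotation by $\vartheta$. Put $\omega(\Gamma)=\lim L_n\vartheta_n$. Call $\Gamma$ *steady* if $\vartheta_n=0$. Lattices whose angles differ by $O(1/L)$ have the same $\Gamma^0$.

For $T\ge1$, the *rescaled lattice* is
$$\Gamma'=R_{\vartheta/T}\Gamma^0+w.$$
For $z\in L\Omega$, both $\Gamma$ near $z$ and $\Gamma'$ near $Tz$ are within $O_\Gamma(1/L)$ of the lattice
$$\Gamma^0+w+\vartheta z^\perp.\tag{4.3}$$
A steady lattice is unchanged by rescaling.

**Proposition 4.1.** *Let $\Gamma^\pm$ be steady and let $\sigma,\zeta>0$. For large $n$, every disc of radius $\zeta L$ contains a vector whose translation moves each of $\Gamma^+$ and $\Gamma^-$ to within $\sigma$ of itself.*

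*Proof.* If the angles are equivalent, the two translation groups have a common subgroup of fixed finite index.

Otherwise, let $R^\pm$ be the two rotations, and fix reciprocal vectors $\xi^\pm$ of $\Lambda$, not both zero. Then $L|R^+\xi^++R^-\xi^-|\to\infty$. For if not, $-\xi^-/\xi^+$ would be a unimodular element of $\mathbb Q(\sqrt{-3})$, and the angles would be equivalent. By Weyl's criterion, discs of radius $\zeta L$ equidistribute in the product of the two tori, uniformly in their centres. ∎

### 4.2. The configuration at small macroscopic scales

Put $H(x,r)=\lim h(Lx,Lr)$. At interior points of $\Omega$ and for small $r$, Propositions 3.1 and 3.2 give
$$H(x,r)\lesssim m(\bar B(x,60r))/r.\tag{4.4}$$

We use the following standard facts [AFP, Chapter 2]. Let $\Theta(x)=\limsup_{r\to0}m(B(x,r))/r$.

- The set $Z=\{\Theta=\infty\}$ is $\mathcal H^1$-null.
- The set $\Sigma=\{0<\Theta<\infty\}$ is $\sigma$-finite for $\mathcal H^1$, and $m|_\Sigma\ll\mathcal H^1$.
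- We can write $\Sigma=\Sigma_r\cup\Sigma_u$, where countably many $C^1$ curves cover $\Sigma_r$ and every rectifiable curve meets $\Sigma_u$ in a null set.
- If a finite measure $m'$ vanishes on a Borel set $E$, then $m'(B(x,r))=o(r)$ at $\mathcal H^1$-almost every $x\in E$.

**Proposition 4.2.** *At $m$-almost every interior point $x\notin Z$, one of the following holds as $r\to0$.*

- *(a) $H(x,r)\to0$.*
- *(b) There are a line $l_x$ through $x$ and steady lattices $\Gamma_r^\pm$ such that*
$$\lim_n\operatorname*{mean}|\Psi-\Psi_{\Gamma_r^\pm}|\to0$$
*on the two halves into which $Ll_x$ cuts $B(Lx,Lr)$.*

*Proof.* If $\Theta(x)=0$, then (a) follows from (4.4).

*Points of $\Sigma_r$.* At almost every such point, the measure of $B(x,2r)$ outside one of the covering curves is $o(r)$. Let $l_x$ be the tangent to this curve. For each fixed $\zeta>0$, apply (4.4) and chaining to discs of radius $\zeta r/200$ at distance at least $\zeta r$ from $l_x$. This gives lattices $\Gamma_r^\pm$ with the approximation property in (b).

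By (3.1), $\omega(\Gamma_r^\pm)-\omega(\Gamma_{r'}^\pm)=o(1/r)$ for $r'\in[r/2,r]$. Summing over dyadic scales gives $r\,\omega(\Gamma_r^\pm)\to0$. We may therefore replace $\Gamma_r^\pm$ by the steady lattices (4.3), with $z=Lx$.

*Points of $\Sigma_u$.* Take any sequence with $|\xi_n|=\nu$ and limit $\xi$. Let $f$ be the weak-$*$ limit of $\Psi(Lx)e^{-iL\xi_n\cdot x}$. Testing (3.5) with $\chi(\cdot/L)$, and using (3.2), gives $|\partial_\xi f|\le Cm$ in the interior of $\Omega$. We claim that
$$|\partial_\xi f|(\Sigma_u)=0.\tag{4.5}$$

Assume this for now, and let $m'$ be the restriction of $m$ to $\Omega\setminus\Sigma_u$. Then $|\partial_\xi f|\le Cm'$ for every sequence $\xi_n$. Hence
$$\lim_n\tau_M(Lx,Lr)\lesssim M^2\,m'(B(x,60r))/r,$$
which tends to $0$ at almost every $x\in\Sigma_u$. By Proposition 3.2(2), $\limsup_{r\to0}H(x,r)\lesssim\Theta(x)/M$ for every $M$. This is (a).

*Proof of (4.5).* Take $\xi$ horizontal. On almost every horizontal line, $f$ has bounded variation, and $|\partial_\xi f|$ is a constant times the integral of these variation measures [AFP, §3.11]. Almost every such line meets $\Sigma_u$ in a countable set. So if (4.5) fails, a set of lines of positive measure has a jump of $f$ at a point of $\Sigma_u$.

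By measurable selection and the theorems of Lusin and Egorov, we find a compact set $J\subset\mathbb R$ of positive measure, a continuous $p:J\to\mathbb R$, and constants $c^\pm$ with $D=|c^+-c^-|>0$, with these properties for $y\in J$:

- the point $(p(y),y)$ lies in $\Sigma_u$;
- $|f-c^\pm|\le D/100$ on horizontal segments of a fixed length to its right and to its left, respectively.

Choose $J'\subset J$ of positive measure and a constant $B$ such that, uniformly for $y\in J'$ and small $r$, the set $J$ fills $99\%$ of $(y-r,y+r)$, and the corresponding horizontal strip has $m$-measure at most $Br$.

Let $p_-\le p_+$ be the lowest and highest deciles of $p$ on $J\cap(y-r,y+r)$. Consider a square of side $2r$ in the strip, lying between the abscissas $p_-$ and $p_+$. On it, $f$ is within $D/100$ of one of $c^\pm$ on $99\%$ of the area, and of each on at least $9\%$.

The corresponding weak limit for a sequence of lattices is either $0$ or $ce^{i\omega x_2}$ with $|c|=1$. Such a function moves at constant speed, so it is at mean distance $\gtrsim D$ from $f$ on the square. By (4.4), a bounded dilate of the square has $m$-measure $\gtrsim Dr$. Counting squares gives $p_+-p_-\le B'r$, with $B'$ independent of $y$ and $r$.

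The interval $[p_-,p_+]$ contains $80\%$ of the values of $p$. Hence the intervals for $(y,r)$ and $(y,r/2)$ meet. So do those for $(y,r)$ and $(y',r)$, when $y'\in J'$ and $|y-y'|\le r/10$. As $r\to0$, the intervals shrink to $p(y)$. It follows that $p$ is locally Lipschitz on $J'$. Its graph is then a rectifiable subset of $\Sigma_u$ of positive length, a contradiction. ∎

### 4.3. Three kinds of cells

We choose small parameters in the order $\gamma,\beta,\zeta,\sigma,\eta$. Then we take $n$ large, and finally let $T=L'/L\to\infty$.

Choose two perpendicular directions such that the points $x$ in case (b) with $l_x$ parallel to one of them form an $m$-null set. Choose $\beta$ so that the points where $l_x$ is within angle $\beta$ of them have measure at most $\gamma^4$. Choose a compact set $Z'\subset Z$ with $m(Z\setminus Z')\le\gamma^4$, and cover it by finitely many open discs of total radius at most $\gamma$.

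Draw a square grid of mesh $\eta$ in the chosen directions. For a cell $Q$, let $Q^*$ be the concentric closed disc of radius $2C_1\eta$. Call $Q$ *heavy* if $m(Q^*)\ge\gamma\eta$. Let $\mathcal N_j$ be the family of cells within $j$ steps of a heavy cell, diagonal steps included. By pigeonhole, there is $1\le j\le1/\gamma$ with
$$\sum_{Q\in\mathcal N_{j+1}\setminus\mathcal N_{j-1}}m(Q^*)\le C_b\gamma.\tag{4.6}$$
The family $\mathcal N_j$ has at most $C_b\gamma^{-3}/\eta$ cells.

Call $x$ *good* if Proposition 4.2 applies at $x$, with angle at least $\beta$ in case (b), and with error at most $c\sigma\gamma^2$ at all radii up to $C\eta/\gamma$. The sets of good points increase as $\eta$ decreases, and outer measure is continuous from below. So, for small $\eta$, every Borel set in the interior of $\Omega$ that avoids $Z'$ and the good points has measure at most $3\gamma^4$.

**Discarded cells.** We discard:

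- the cells within $\sqrt\eta$ of $\partial\Omega$;
- the cells meeting the doubled discs around $Z'$;
- the other cells of $\mathcal N_j$ that are within $j$ steps of a heavy cell $Q_1$ for which $Q_1^*$ contains no good point.

There are $O(\gamma^3/\eta)$ such cells $Q_1$, so the third group has $O(\gamma/\eta)$ cells. The discarded region has area $O(\gamma)$ and boundary length at most $C$.

From now on we multiply the cells by $L$, so that their side is $\ell=\eta L$.

**Light cells** are the remaining cells outside $\mathcal N_j$. Section 3.3 applies to each. It gives a lattice $\Gamma_Q$, a field $U_Q$ and a number $t_Q\lesssim\gamma$, with $\sum t_Q\ell\le C_bL$.

**Simple cells** are the remaining cells of $\mathcal N_j$. On the concentric disc of radius $10\ell$, the function $\Psi$ is within $\sigma$ in the mean of one of two patterns. The first is the wave of a single lattice. The second consists of the waves of two steady lattices $\Gamma^\pm$, on the two sides of a line $l$ that makes an angle of at least $\beta$ with the grid.

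### 4.4. The construction

We fill the dilated cells $TQ$ as follows.

- On the discarded region, use $\Lambda$.
- For a light cell, use the points $p+U_Q(p/T)$ with $p\in\Gamma_Q'$.
- For a simple cell with one lattice $\Gamma$, use $\Gamma'$.
- For a simple cell with two lattices, use $\Gamma^\pm$ on the two sides of $Tl$, and then insert copies of the original boundary, as described next.

Let $[q_0,q_1]=l\cap Q$. Shorten this chord by $4\zeta\ell/\sin\beta$ at each end. If nothing remains, insert no copies. Otherwise, let $R$ be the rectangle with the shortened chord as its axis and with half-width uniformly random in $[\zeta\ell,2\zeta\ell]$. It lies in $Q$, at distance at least $\zeta\ell$ from $\partial Q$.

For $0\le i\le T-1$, Proposition 4.1 gives a vector $z_i$ within $\zeta\ell/10$ of
$$(T-1)q_0+i(q_1-q_0)$$
that preserves both $\Gamma^\pm$ up to $\sigma$. The rectangles $R+z_i$ are disjoint, and they lie in $TQ$ by convexity. In $R+z_i$ we use $X_n+z_i$.

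Finally, we shift the cuts between the cells by a common random vector in the unit square.

**The cost of a cut.** A cut always has energy $O(1)$ per unit length. Suppose that near some unit piece of a randomly placed cut, both configurations are within $D$ of one lattice. With probability $1-O(D)$, no point of this lattice is within $D$ of that piece. In that event no point is lost or doubled. So, by Proposition 3.1(1), the expected energy near the piece is
$$O(D)+O_b(1/L').\tag{4.7}$$

We now estimate the expected energy. Terms $o(L')$ refer to $T\to\infty$ followed by $n\to\infty$.

**Interiors of light cells.** Put
$$w(\varepsilon,p)=\varepsilon/\sqrt3+\lambda(p-\varepsilon)_+ .$$
This function is convex, positively homogeneous and Lipschitz, and it is nonnegative for $p\ge0$. Expanding the Voronoi areas to first order shows that the energy inside $TQ$ is
$$\frac TA\int_Q\sum_vw\big(v\cdot\partial_vU_Q,\ a(z/L)/L\big)\,dz+o(L').$$
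By Proposition 3.3 and Jensen's inequality, each term of the integrand at $y$ is at most
$$\int_{\mathcal U_v}\rho_\ell(y-z)\,w\big(\varepsilon_v(z),a(z/L)/L\big)\,dz+Ct_Q^{4/3}/\ell+C_b(\gamma^{2/3}+\eta)/L .$$

At the vertices of the triangles that meet $\mathcal U_v$, we have $\delta\lesssim\gamma^{1/3}$. At such a vertex, Proposition 3.1(2) gives
$$\frac12\sum_jw(\varepsilon_j,a/L)\le(1+C\gamma^{1/3})\,e(x)+O_b\big(e(x)/L+L^{-2}\big).$$
Each edge lies in two triangles, each of area $\frac A2(1+O(\gamma^{1/3}))$. Summing over the light cells, and taking $\eta\le\gamma$, we bound their energy by
$$T\sum_{x\in X_n}\Big(\sum_{Q\text{ light}}\rho_\ell*1_Q\Big)(x)\,e(x)+C_b\gamma^{1/3}L'+o(L').\tag{4.8}$$

**Interiors of simple cells.** The copies of $R$ have energy at most $T\sum_{x\in Q}e(x)+C_b\eta T\ell$, where the second term accounts for the change of metric. The lattice parts cost at most $C_b\eta T\ell$.

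The short sides of the rectangles and the uncovered part of $Tl$ have total length $O(T\zeta\ell/\beta+\ell)$. For the long sides, use (3.3) and (4.7), and average over the half-width of $R$. They cost $O(T\ell\sigma/\zeta)+o(L')$.

The terms $T\sum_{x\in Q}e(x)$ and the main term of (4.8) count a point more than once only if it lies in a cell of $\mathcal N_j\setminus\mathcal N_{j-1}$. By (4.6), their sum is at most $L'(m(\Omega)+C_b\gamma)+o(L')$.

**Cuts between retained cells.** To a point $z$ on a common side, each of the two cells assigns a lattice. This is $\Gamma_Q+U_Q(z)$, or the single lattice, or whichever of $\Gamma^\pm$ lies on the side of $z$.

In each case below, the angles of the two lattices differ by $O(1/L)$. So, by (4.3), the mismatch of the new configurations near $Tz$ equals the mismatch of these lattices near $z$, up to $o(1)$. We omit the points within $\zeta\ell$ of a line $l$. They have length $O(\zeta\ell/\beta)$ per simple cell.

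- *Two light cells $Q,\tilde Q$.* Put $t=t_Q+t_{\tilde Q}$. Then $\Gamma_{\tilde Q}=g\Gamma_Q$, where $g$ moves nearby points by $O(t)$. Outside a set of area $O(t^2\ell^2)$, we have $u_Q(z)-u_{\tilde Q}(z)=g(z)-z+O(1/\ell)$. Convolution with $\rho_\ell$ preserves affine maps, so the mismatch is $O(t^2)+o(1)$. These cuts cost at most $C_b\gamma L'+o(L')$ in total.
- *A light cell $Q$ and a simple cell.* By (3.1), applied to a disc of radius $\ell/2$ near $z$ and on the same side of $l$, the mismatch is $O(t_Q+\sigma)$. By (4.6), the terms $t_Q$ contribute at most $C_b\gamma L'+o(L')$.
- *Two simple cells.* By (3.1) on $B(z,\zeta\ell)$, the mismatch is $O(\sigma/\zeta^2)$.

**Summation.** There are at most $C_b\gamma^{-3}/\eta$ simple cells. Their remaining errors therefore sum to at most
$$C_b\gamma^{-3}\big(\zeta/\beta+\sigma/\zeta^2+\eta\big)L'.$$
Our order of choices makes this at most $\gamma L'$. The discarded region and its boundary cost at most $(C+C_b\gamma)L'$.

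Hence, for a suitable fixed $n$ and every sufficiently large real $T$, some choice of the random cuts satisfies (4.2). ∎

## 5. Proof of the theorems

### 5.1. Proof of Theorem 3

Fix $M>0$ and put $L=(M/d^2)^{1/3}$. Cut $S$ into polygons with $(1+\zeta)$-bi-Lipschitz charts. In the corresponding charts of $S/d$, draw grids of mesh $(1+10\zeta)L$. All but a proportion $o(1)$ of the pieces are complete cells.

Let $x_i$ be the centre of a complete cell, and put $b_i=MK(x_i)$. In normal coordinates, the metrics of the cell and of $W_L(b_i)$ agree up to a factor $1+o(1/L)$. So the cell contains a copy of $W_L(b_i)$, whose minimal cost is $Lg_L(b_i)+o(L)$. The rest of the cell has area $O(\zeta L^2)$.

The minimal cost is superadditive under cutting. It is subadditive up to a constant times the length of the cuts. Take $\zeta$ small in terms of $M$ and $S$, and apply (i) and (ii) of Section 3.4 to the leftover pieces. We get
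$$F_\lambda(S/d)=L\sum_i\big(g_L(b_i)+O(1)\big).\tag{5.1}$$

Changing $b$ to $b'$ changes the metric by a factor $1+O(|b-b'|/L)$. So the functions $g_L$ are equi-Lipschitz on bounded intervals, for large $L$. Put $g=\liminf g_L$. By Lemma 2, $|g_L-g|\le C+o(1)$, uniformly on bounded intervals. Thus (5.1) gives
$$\limsup_{d\to0}\Big|d^{4/3}F_\lambda(S/d)-M^{-1/3}\int_Sg(MK)\Big|\le C|S|M^{-1/3}.\tag{5.2}$$
Letting $M\to\infty$ shows that $d^{4/3}F_\lambda(S/d)$ converges.

Define $\kappa_+$ and $\kappa_-$ as this limit divided by the area, for the unit sphere and for one closed hyperbolic surface. By Lemma 1, they lie in $[1/C,C]$ with an absolute $C$. By (5.2), $|g(\pm M)-\kappa_\pm M^{1/3}|\le C$ for every $M>0$, and by continuity also for $M=0$. Substitute this in (5.2) and let $M\to\infty$. ∎

### 5.2. Proof of Theorem 2

Put $\alpha_0=A/(2\lambda_0)$ and $\lambda=2A/\alpha$. For an $N$-tuple $X$, let $P_d$ be its overlap in $\mathbb S^2/d$. Put $\Delta(d)=4\pi/d^2-AN$, so that the cost of $X$ is $\Delta(d)+\lambda P_d$. For every $d$,
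$$\psi_k(X)\ge d\,(1-P_d/k),$$
with equality when $d$ is the $k$-th smallest distance. If $d=\bar d_N(1+O(N^{-1/3}))$ and $P_d=O(N^{2/3})$, then
$$d\Big(1-\frac{P_d}k\Big)=\bar d_N\Big(1-\frac{\Delta(d)+\lambda P_d}{2AN}\Big)+o(N^{-5/6}).\tag{5.3}$$
The packings of Lemma 1 give
$$d_{N,k}\ge d_N\ge\bar d_N-CN^{-5/6}.\tag{5.4}$$

*Upper bound.* Take a maximizer, and let $d$ be its $k$-th smallest distance. By pigeonhole, $d=O(N^{-1/2})$. Lemma 1 gives $\Delta(d)+\lambda_0P_d\ge0$. If $d>\bar d_N$, this implies $P_d/k\ge1-\bar d_N^2/d^2$, and so $\psi_k\le\bar d_N^2/d$. In all cases $\psi_k\le d$.

With (5.4), these inequalities verify the hypotheses of (5.3). Theorem 3 now gives
$$d_{N,k}\le\bar d_N-\big(\tfrac12\kappa_+(\lambda)-o(1)\big)\bar d_N^{5/3}.$$

*Lower bound.* We need a nearly minimal configuration with exactly $N$ points. Fix $M$, and take the partition of Section 5.1 for $d=\bar d_N$. Let it have $n$ complete cells, so that $nL\asymp M^{-1/3}N^{2/3}$.

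For every $d=\bar d_N(1+O(N^{-1/3}))$, the same cells still contain copies of $W_L(M)$. Put one fixed minimizer $X_0$ of $W_L(M)$ in each copy, and fill the rest using (ii). The resulting set $Y$ satisfies
$$4\pi/d^2-A|Y|=D_0+O(nL),\qquad P_d(Y)=nP(X_0)+O(nL),$$
where $D_0=n(|W_L(M)|-A|X_0|)$ does not depend on $d$. Applying (i) with $\lambda_0\le\lambda/4$ shows that $P(X_0)=O_M(L)$. Hence $D_0=O_M(N^{2/3})$.

Choose $d$ so that $\Delta(d)=D_0+CnL$, with $C$ large. Then $|Y|\ge N$. After deleting the surplus points, the cost is at most
$$nL\,(g_L(M)+C)\le4\pi\big(\kappa_+(\lambda)+CM^{-1/3}\big)\bar d_N^{-4/3}.$$
Apply (5.3) and let $M\to\infty$. This proves the expansion, with
$$c(\alpha)=\tfrac12\big(8\pi/\sqrt3\big)^{5/6}\,\kappa_+\big(\sqrt3/\alpha\big).$$
Since $\kappa_+$ is nondecreasing and bounded, $c(\alpha)$ increases to a finite positive limit $c_*$ as $\alpha\downarrow0$. ∎

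### 5.3. Proof of Theorem 1

The assertion about $d_N$ follows from (5.4) and Theorem 2. Let $d=\bar d_N-cN^{-5/6}$.

Suppose that $c\ge c_*$. Take a maximizer for $d_{N,k}$, where $k=\lceil\alpha N\rceil$, and let $d'$ be its $k$-th smallest distance. Then $d'\ge d_{N,k}\ge d-o(N^{-5/6})$. By Section 5.2,
$$\Delta(d')+\lambda P_{d'}\le C'N^{2/3},\qquad\Delta(d')+\lambda_0P_{d'}\ge0,$$
with an absolute $C'$. So $P_{d'}\le C''\alpha N^{2/3}$, with an absolute $C''$.

Give each point a circle whose diameter is the smaller of $d$ and the distance to its nearest neighbour. This is a packing. Its mean shortfall is at most
$$(d-d')_++2d'P_{d'}/N\le(C'''\alpha+o(1))N^{-5/6},$$
with an absolute $C'''$. Since $\alpha$ is arbitrary, (1) follows.

Suppose that $c<c_*$. Fix $\alpha$ with $c(\alpha)>c$, and put $\lambda=2A/\alpha$. Take a packing with mean shortfall $s$. Delete its circles of diameter less than $d/2$; there are at most $2Ns/d$ of them. Each remaining centre has boundedly many others within distance $d$, and
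$$(d-\operatorname{dist}(x_i,x_j))_+\le\tfrac12\big((d-\delta_i)+(d-\delta_j)\big).$$
Hence $F_\lambda(\mathbb S^2/d)\le\Delta(d)+CNs/d$. Dividing by $2AN/d$ and using Theorem 3 gives
$$c(\alpha)\le c+CN^{5/6}s+o(1).$$
This proves (2). ∎
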